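\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Minimal entropies in subgroups of finite index]{Minimal entropies in finite index subgroups of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a subgroup of index $N$ in the mapping class group of genus $g$ which contains the Torelli group.
We prove that $H$ contains a pseudo-Anosov element whose entropy is at most a universal constant times $\min\{1,(g+\log N)/g^2\}$, and that this bound is sharp up to the constant.
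In particular the smallest entropy is comparable to $1/g$ in all such subgroups of at most exponential index.
The proof combines a structure theorem for subgroups of small index in $\Sp(2g,\Z)$ with a construction of pseudo-Anosov maps of entropy comparable to $m/g$ which preserve a prescribed degree one map onto a surface of genus $m$.
As an application we determine the order of the smallest entropy in the stabilizer of any abelian cover, and in the stabilizer of any cover of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be the closed orientable surface of genus $g$, and let $\Mod(\Sigma_g)$ be its mapping class group. We assume $g\ge 2$.
A pseudo-Anosov element $\phi\in\Mod(\Sigma_g)$ has a {\it dilatation} $\lambda(\phi)>1$, whose logarithm is the {\it entropy} of $\phi$.
For a subgroup $H$ containing pseudo-Anosov elements, $\delta(H)$ denotes the smallest of their dilatations.
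When $H$ has finite index, $\log\delta(H)$ is the length of the shortest closed Teichm\"uller geodesic in the corresponding cover of moduli space.
The notation $x\asymp y$ means that $x/y$ lies between two universal positive constants.

Penner~\cite{Penner} proved that $\log\delta(\Mod(\Sigma_g))\asymp 1/g$, and one would like to know which subgroups share this behavior.
Farb--Leininger--Margalit~\cite{FLM} showed that the Torelli group $\mathcal{I}_g$, the kernel of the action on $H_1(\Sigma_g;\Z)$, does not:
\begin{equation}\label{eq_FLM}
0.197<\log\delta(\mathcal{I}_g)<4.127 .
\end{equation}
They obtained the same bounds for the level $r$ congruence subgroups with $r\ge3$.
In the other direction, explicit sequences with entropy of order $1/g$ are known in several families of subgroups \cite{HK06,Hironaka14,HiroseKin}.
Our starting point is the following result on the stabilizer $\Mod_g[\mathfrak{q}]$ of a quadratic form $\mathfrak{q}$ on $H_1(\Sigma_g;\Z/2)$.

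\begin{thm}[Hirose--Kin~\cite{HiroseKin}]\label{thm_HK}
Each spin mapping class group satisfies $\log\delta(\Mod_g[\mathfrak{q}])\asymp 1/g$.
\end{thm}

For $g\ge 3$ the spin mapping class groups realize the two smallest indices $2^{g-1}(2^g\pm1)$ of proper subgroups \cite{BGP}.
The level $3$ subgroup has index about $3^{2g^2+g}$.
Both contain $\mathcal{I}_g$.
We show that they are the two ends of a single law, valid for all finite index subgroups containing $\mathcal{I}_g$.

\begin{theorem}\label{thm_index}
There is a universal constant $C$ such that every subgroup $H\subset\Mod(\Sigma_g)$ of index at most $N$ which contains $\mathcal{I}_g$ satisfies
$$\log\delta(H)\le C\min\Bigl\{1,\ \frac{g+\log N}{g^2}\Bigr\}.$$
For all $g\ge2$ and $N\ge1$, some such subgroup satisfies the opposite inequality with $1/C$ in place of $C$.
\end{theorem}

Thus the minimal entropy has order $1/g$ whenever the index is at most exponential in $g$, and it tends to $0$ whenever the index is $e^{o(g^2)}$.
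No description of $H$ is needed.

The proof has two ingredients. The first is a construction.
For a map $p:\Sigma_g\to\Sigma_m$, let $\Mod(p)$ be the group of mapping classes $f$ such that $p\circ f$ is homotopic to $p$.

\begin{theorem}\label{thm_pinch}
There is a universal constant $C$ with the following property.
If $m\ge1$, $g\ge Cm$ and $p:\Sigma_g\to\Sigma_m$ is any map of degree one, then
$$\log\delta(\Mod(p))\asymp\frac{m}{g}.$$
\end{theorem}

The closest earlier result is due to Agol--Leininger--Margalit~\cite{ALM}: the smallest entropy of a pseudo-Anosov element fixing {\it some} $k$-dimensional subspace of $H_1(\Sigma_g;\R)$ is comparable to $(k+1)/g$.
We follow their use of hyperbolic volume for lower bounds and of Torelli mapping tori for upper bounds.
The use of fibered cones goes back to McMullen~\cite{McMullen}.
To enter a given subgroup, however, one must be able to prescribe the fixed classes, and in particular their intersection numbers.
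Theorem~\ref{thm_pinch} allows one to prescribe a whole quotient $\pi_1(\Sigma_m)$ of the fundamental group.

The second ingredient is algebraic.
For vectors $u,v$ in the symplectic lattice $\Z^{2g}$ with $\langle u,v\rangle=0$, define $E(u,v)\in\Sp(2g,\Z)$ by
$$E(u,v)(x)=x+\langle x,u\rangle v+\langle x,v\rangle u .$$

\begin{theorem}\label{thm_sp}
Let $g\ge3$ and let $\Gamma\subset\Sp(2g,\Z)$ be a subgroup of index at most $N$, where $N\le 2^{g^2/1000}$.
Then there are an integer $m\le 480(\log_2N)/g$ and a symplectic basis $e_1,f_1,\dots,e_g,f_g$ such that $\Gamma$ contains $E(u,v)$ for all $u\in\{e_i,f_i\}$ and $v\in\{e_j,f_j\}$ with $m<i<j\le g$.
\end{theorem}

This is a quantitative relative of the small index property of infinite dimensional linear groups \cite{Evans}.
The proof is elementary, and the bound is independent of the level of $\Gamma$.

As an application we consider covers.
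For an epimorphism $\rho:\pi_1(\Sigma_g)\to G$, let $\Mod(\rho)$ be the group of mapping classes preserving $\rho$ up to conjugation in $G$.
Its elements lift to the cover defined by $\rho$ and to all intermediate covers.
We write $\rank G$ for the minimal number of generators of $G$.

\begin{theorem}\label{thm_cover}
Let $\rho:\pi_1(\Sigma_g)\to G$ be an epimorphism.
\begin{enumerate}
\item[(1)] If $G$ is abelian, then $\log\delta(\Mod(\rho))\asymp(\rank G+1)/g$.
\item[(2)] There is a universal constant $C$ such that if $G$ is finite and $g\ge C|G|^2$, then
$$\frac{\rank G+1}{Cg}\le\log\delta(\Mod(\rho))\le\frac{C|G|^2}{g}.$$
\end{enumerate}
\end{theorem}

The subgroups in (2) need not contain $\mathcal{I}_g$. We have not removed this hypothesis from Theorem~\ref{thm_index} in general.
Our results concern orders of magnitude, and they do not decide whether $\delta(\Mod(\Sigma_g))^g$ tends to $(3+\sqrt5)/2$, as asked in \cite{Hironaka10}.
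We also note that the examples in \cite{HiroseKin} are hyperelliptic, which we do not claim for ours.

\section{Preliminaries}

\subsection{Fibered cones}

The mapping torus of a diffeomorphism $\phi$ of a closed surface $S$ is
$M_\phi=S\times[0,1]/(x,1)\sim(\phi(x),0)$.
Let $\xi_0=[dt]\in H^1(M_\phi;\Z)$, and let $e\in H^2(M_\phi;\Z)$ be the Euler class of the tangent bundle along the fibers.

\begin{thm}[Thurston~\cite{Thurston}, Fried~\cite{Fried}]\label{thm_cone}
Suppose that the mapping class of $\phi$ is pseudo-Anosov.
Consider the classes in $H^1(M_\phi;\R)$ represented by nowhere vanishing closed $1$-forms, and let $\mathcal{C}$ be the component of this set which contains $\xi_0$.
Then $\mathcal{C}$ is an open convex cone with the following properties.
\begin{enumerate}
\item[(1)] Each primitive integral class $\xi\in\mathcal{C}$ is dual to a connected fiber $F_\xi$ with pseudo-Anosov monodromy $f_\xi$, and $\chi(F_\xi)=\langle e\cup\xi,[M_\phi]\rangle$.
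\item[(2)] There is a positive function $\ent$ on $\mathcal{C}$ with $\ent(\xi)=\log\lambda(f_\xi)$ for these classes, such that $1/\ent$ is concave and homogeneous of degree one.
\end{enumerate}
\end{thm}

By (2) the function $1/\ent$ is superadditive. Hence
\begin{equation}\label{eq_monotone}
\ent(\xi+\xi')\le\ent(\xi)\qquad\text{for }\xi,\xi'\in\mathcal{C}.
\end{equation}

\subsection{Multitwists}\label{sub_twist}

For a multicurve $A$, let $T_A$ be the product of the right-handed Dehn twists about its components.
Suppose that two multicurves $A,B$ together fill $S$, and let $J$ be the matrix of geometric intersection numbers between their components.
By Thurston's construction \cite[Theorem~14.1]{FM}, $T_AT_B^{-1}$ is pseudo-Anosov, and its dilatation satisfies $\lambda+\lambda^{-1}=2+\mu$, where $\mu$ is the largest eigenvalue of $JJ^{t}$.
In particular, if all row and column sums of $J$ are at most $I$, then $\lambda\le I^2+2$.

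\subsection{Mapping tori of Torelli elements}

Fix a disk $D\subset S$, and suppose that $\phi$ fixes $D$ pointwise and acts trivially on $H_1(S;\Z)$.
A point of $D$ traces out a loop in $M_\phi$, which we call the {\it section}.
Each $\eta\in H^1(S;\Z)$ has a unique extension $\widetilde\eta\in H^1(M_\phi;\Z)$ vanishing on the section. Put
$$\tau_\phi(\eta,\alpha,\beta)=\langle\widetilde\eta\cup\widetilde\alpha\cup\widetilde\beta,[M_\phi]\rangle,
\qquad
e_\phi(\eta)=\langle e\cup\widetilde\eta,[M_\phi]\rangle .$$
Up to sign, $\tau_\phi\in\Lambda^3H_1(S;\Z)$ is the value of the Johnson homomorphism \cite{JohnsonSurvey,Hain}, and $e_\phi\in H_1(S;\Z)$ is the Chillingworth class.
To see the latter, take a vector field on $S$ whose zeros lie in $D$, and interpolate between it and its image under $\phi$.
The zero set in $M_\phi$ is dual to $e$. It consists of a multiple of the section and a cycle dual to the change of winding numbers, and this change defines the Chillingworth class.

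\begin{thm}[Johnson~\cite{Johnson}]\label{thm_Johnson}
The invariants $\tau_\phi$ and $e_\phi$ are additive under composition and vanish on twists about separating curves.
Suppose that disjoint nonseparating curves $a,b$ cobound a subsurface of genus $k$ disjoint from $D$, and let $x_1,y_1,\dots,x_k,y_k$ be a symplectic system in this subsurface.
Then for $\phi=T_aT_b^{-1}$,
$$\tau_\phi=\pm\sum_{j=1}^k x_j\wedge y_j\wedge[a],\qquad e_\phi(\eta)=\pm2k\,\eta(a).$$
\end{thm}

\subsection{Degree one maps}\label{sub_degree}

By Edmonds~\cite{Edmonds}, a degree one map $\Sigma_g\to\Sigma_m$ is homotopic to the collapse of a subsurface with one boundary component, followed by a homeomorphism.
Any two such subsurfaces of genus $g-m$ are related by a homeomorphism of $\Sigma_g$, and a homeomorphism of the target does not change $\Mod(p)$.
Hence, for given $g$ and $m$, all the groups $\Mod(p)$ with $\deg p=\pm1$ are conjugate.

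An element of $\Mod(p)$ fixes $p^*H^1(\Sigma_m;\Z)$ pointwise.
By duality it fixes pointwise a sublattice of rank $2m$ in $H_1(\Sigma_g;\Z)$ on which the intersection form is unimodular.
We call such a sublattice {\it unimodular}.

\subsection{A lower bound}

The following is the argument of \cite{ALM}, with the rank in place of the first Betti number.

\begin{lem}\label{lem_lower}
There is a universal constant $c>0$ such that for every epimorphism $\rho:\pi_1(\Sigma_g)\to G$, every pseudo-Anosov $f\in\Mod(\rho)$ satisfies $\log\lambda(f)\ge c(\rank G+1)/g$.
\end{lem}

\begin{proof}
Since $f$ preserves $\rho$ up to conjugation, $\rho$ extends to $\pi_1(M_f)$. Hence $\rank\pi_1(M_f)\ge\max\{\rank G,1\}$.
The manifold $M_f$ is hyperbolic, so the rank of its fundamental group is at most a universal constant times its volume \cite{Gelander}.
The volume is at most $3\pi(2g-2)\log\lambda(f)$ by Kojima--McShane~\cite{KM}.
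\end{proof}

\section{Pinchable curves and Theorem~\ref{thm_construction}}\label{sec_construction}

\subsubsection*{The base surface}
Let $\Sigma=\Sigma_4$, and let $R\subset\Sigma$ be a subsurface of genus $2$ with one boundary component.
Collapsing $R$ gives a closed surface $\Sigma/R$ of genus $2$.
Fix a nonseparating curve $c$ disjoint from $R$.
Fix also disjoint nonseparating curves $d,d'\subset R$ which cobound a subsurface of genus one in $R$.

We call a simple closed curve in $\Sigma$ {\it pinchable} if it bounds a one-holed torus whose fundamental group has trivial image in $\pi_1(\Sigma/R)$.

\begin{lem}\label{lem_psi}
The group generated by the twists about pinchable curves contains a pseudo-Anosov element $\psi$ such that each of $c,d$ fills $\Sigma$ together with each of $\psi(c),\psi(d')$.
\end{lem}

\begin{proof}
Take disjoint one-holed tori $R_1,R_2\subset R$.
Let $P$ be a mapping class which pushes $R_1$ along a filling loop in $\Sigma/R_1$.
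It is pseudo-Anosov on $\Sigma\setminus R_1$ by Kra~\cite{Kra}.
It induces an inner automorphism of $\pi_1(\Sigma/R_1)$, so it preserves the kernel of $\pi_1(\Sigma)\to\pi_1(\Sigma/R)$.
Thus the curves $P^k(\partial R_2)$ are pinchable, and they fill $\Sigma\setminus R_1$.
An essential curve disjoint from all pinchable curves is therefore isotopic into $R_1$.
By symmetry it is also isotopic into $R_2$, which is impossible.

A multicurve preserved by a twist is disjoint from the twisting curve.
Hence the group in question preserves no multicurve.
An infinite group with this property contains a pseudo-Anosov element \cite[Corollary~7.14]{Ivanov}.
A sufficiently high power of that element has the required filling properties.
\end{proof}

We fix $\psi$ once and for all, together with an expression of $\psi$ as a product of twists about pinchable curves and their inverses.
Constants depending only on these choices are universal.

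\subsubsection*{The cover $S$}
Let $m\ge1$.
Cut $\Sigma$ along $c$ and glue $2m$ copies cyclically.
This gives a cover $S\to\Sigma$, where $S$ has genus $6m+1$.
Let $V$ be the union of $m$ consecutive copies, and let $V'$ be the union of the others.
Both have genus $3m$, and their common boundary consists of two lifts $c_0,c_m$ of $c$.

The subsurface $R$ has $2m$ homeomorphic lifts. Let $d_i,d_i'$ be the lifts of $d,d'$ in the $i$th one, and put
$$A=c_0\cup d_1\cup\dots\cup d_{2m},\qquad B=c_m\cup d_1'\cup\dots\cup d_{2m}'.$$
The cover is pulled back from a cover $\overline S$ of $\Sigma/R$.
So the torus bounded by a pinchable curve lifts homeomorphically.
Each lift of a pinchable curve is thus separating in $S$ and null-homotopic in $\overline S$.
Replacing each twist in the expression of $\psi$ by the multitwist about all lifts of its curve, we obtain a lift $\Psi$ of $\psi$. Define
\begin{equation}\label{eq_phi}
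\phi=T_A\,T_{\Psi(B)}^{-1}=(T_AT_B^{-1})\,(T_B\Psi T_B^{-1})\,\Psi^{-1}.
\end{equation}
On the right, the first factor is a product of bounding pair maps, and the other two are products of separating twists.
Hence $\phi$ acts trivially on homology.

We represent all twists by lifts of fixed smooth twists supported in fixed thin annuli in $\Sigma$.
We take the disk $D$ in $V'$, disjoint from the lifts of these annuli and of $R$.

\subsubsection*{The map $q$}
The surface $\overline S$ is obtained from $S$ by collapsing the lifts of $R$.
The images of $V$ and $V'$ in $\overline S$ have genus $m$ and two boundary components.
Map them to $\Sigma_m$ with degrees $+1$ and $-1$ respectively, sending their boundaries to a base point.
We obtain a map
$$q:S\to\overline S\to\Sigma_m$$
of degree zero.

The components of $A$ and $B$, and all lifts of pinchable curves, have null-homotopic images under $q$.
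A twist about such a curve does not change $q_*:\pi_1(S)\to\pi_1(\Sigma_m)$, where the base point of $S$ lies in $D$.
Thus $q_*\circ\phi_*=q_*$.
Since $\Sigma_m$ is aspherical, $q$ extends to a map
$$Q:M_\phi\to\Sigma_m$$
which is null-homotopic on the section.

\begin{thm}\label{thm_construction}
There is a universal constant $C$ such that for all $m\ge1$ and $g\ge Cm$, the manifold $M_\phi$ has a fiber $F$ with pseudo-Anosov monodromy $f$ satisfying the following.
\begin{enumerate}
\item[(1)] $\log\lambda(f)\le Cm/g$.
\item[(2)] $F$ has genus $g$.
\item[(3)] The restriction $Q|_F:F\to\Sigma_m$ has degree $\pm1$.
\end{enumerate}
\end{thm}

Roughly speaking, $F$ is assembled from $n$ copies of $V'$ and $n\pm1$ copies of $V$, which accounts for the degree.
The pairs $d_i,d_i'$ serve to adjust the genus.
We prove Theorem~\ref{thm_construction} in Section~\ref{sec_proof}, and first deduce Theorem~\ref{thm_pinch} from it.

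\begin{proof}[Proof of Theorem~\ref{thm_pinch}]
The inclusion $\iota:F\to M_\phi$ is homotopic to $\iota\circ f$.
Hence $f\in\Mod(Q|_F)$, and this group is conjugate to $\Mod(p)$ by Section~\ref{sub_degree}.
This gives the upper bound.
The lower bound is Lemma~\ref{lem_lower} applied to the epimorphism $p_*$, whose target has rank $2m$.
\end{proof}

\section{Proof of Theorem~\ref{thm_construction}}\label{sec_proof}

We begin by choosing the class of the fiber.
Fix closed $1$-forms $\omega^c,\omega^d$ on $\Sigma$ with integral periods, such that $\omega^c$ vanishes on $R$ and $\int_c\omega^c=1$, while $\omega^d$ is supported in the interior of $R$ and $\int_d\omega^d=1$.
Let $k_1,\dots,k_{2m}$ be integers with $|k_i|\le3$.
Let $\omega$ be the pullback of $\omega^c$ to $S$, plus $k_i$ times the copy of $\omega^d$ on the $i$th lift of $R$ for each $i$.
Its class $\eta\in H^1(S;\Z)$ satisfies
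$$\eta(c_0)=1,\qquad\eta(d_i)=k_i .$$
Theorem~\ref{thm_Johnson} and \eqref{eq_phi} give
$$\tfrac12e_\phi(\eta)=\pm3m+\sum_{i=1}^{2m}\pm k_i ,$$
with signs independent of the $k_i$.
As the $k_i$ vary, the right-hand side takes every integer value in $[-3m,3m]$.
Given $g$, let $n$ be an integer nearest to $(g-1)/(6m)$, and choose the $k_i$ so that
\begin{equation}\label{eq_genus}
g-1=6mn-\tfrac12e_\phi(\eta).
\end{equation}
We set
$$\xi=n\xi_0+\widetilde\eta\in H^1(M_\phi;\Z).$$
This class is primitive, since $\xi(c_0)=1$.

\subsection{Proof of Theorem~\ref{thm_construction}(1)}

We need two estimates which are uniform in $m$.

\begin{lem}\label{lem_pA}
The mapping class $\phi$ is pseudo-Anosov, and $\log\lambda(\phi)\le L$ for a universal constant $L$.
\end{lem}

\begin{proof}
The multicurves $A$ and $\Psi(B)$ contain the full preimages of $d$ and $\psi(d')$ respectively, so together they fill $S$.
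Their components are homeomorphic lifts of components of $c\cup d$ and $\psi(c\cup d')$.
Hence each row and column sum of their intersection matrix is at most the geometric intersection number of $c\cup d$ and $\psi(c\cup d')$.
Now apply Section~\ref{sub_twist}.
\end{proof}

Let $\mathcal{C}$ be the cone of Theorem~\ref{thm_cone} for $\phi$.

\begin{lem}\label{lem_cone}
There is a universal constant $K$ such that $s\xi_0+\widetilde\eta\in\mathcal{C}$ for every real number $s>K$.
\end{lem}

\begin{proof}
Give $S$ the pullback of a fixed Riemannian metric on $\Sigma$, and let $\|\cdot\|$ be the supremum norm.
Then $\|\omega\|$ is universally bounded. So are the diameters of the twisting annuli and the derivatives of the multitwists used in Section~\ref{sec_construction}.

Suppose that a diffeomorphism $\Phi$ fixes $D$ pointwise and acts trivially on homology.
For a closed $1$-form $\theta$, define the function $u(\Phi,\theta)$ on $S$ by
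$$du(\Phi,\theta)=\Phi^*\theta-\theta,\qquad u(\Phi,\theta)|_D=0 .$$
For any diffeomorphism $T$ fixing $D$ pointwise we have
\begin{equation}\label{eq_cocycle}
\begin{split}
u(\Phi_1\Phi_2,\theta)&=u(\Phi_1,\theta)\circ\Phi_2+u(\Phi_2,\theta),\\
u(T\Phi T^{-1},\theta)&=u(\Phi,T^*\theta)\circ T^{-1}.
\end{split}
\end{equation}

Let $\Phi$ be either $T_AT_B^{-1}$ or one of the multitwists making up $\Psi$.
It is supported in a union of disjoint annuli.
The function $u(\Phi,\theta)$ is locally constant outside these annuli, and on each annulus it varies by at most a universal multiple of $\|\theta\|$.
Its values on the two sides of an annulus differ, up to sign, by the integral of $\theta$ over the core.
For a multitwist in $\Psi$ the cores are separating, so $u(\Phi,\theta)$ vanishes outside the annuli.
For $T_AT_B^{-1}$, every point outside the annuli can be joined to $D$ by a path crossing at most two of them.
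In both cases $\|u(\Phi,\theta)\|$ is at most a universal multiple of $\|\theta\|$.

The number of multitwists in $\Psi$ is independent of $m$.
So \eqref{eq_phi} and \eqref{eq_cocycle} show that $u=u(\phi,\omega)$ satisfies $\|u\|\le K/2$ for a universal constant $K$.

Choose a smooth function $b$ on $[0,1]$ which is $0$ near $0$ and $1$ near $1$, with $|b'|\le2$.
The closed form
$$\Omega=\omega+d\bigl(b(t)u\bigr)$$
on $S\times[0,1]$ equals $\omega$ near $t=0$ and $\phi^*\omega$ near $t=1$, so it descends to $M_\phi$.
It restricts to $\eta$ on the fiber and vanishes along the section. Hence it represents $\widetilde\eta$.
Moreover $|\Omega(\partial/\partial t)|\le K$.
For $s>K$ and $0\le r\le1$, the form $s\,dt+r\Omega$ is therefore nowhere zero.
These forms join $s\xi_0$ to $s\xi_0+\widetilde\eta$, which proves the lemma.
\end{proof}

If $g\ge Cm$ with $C$ sufficiently large, then $n>2K$ and $n\ge g/(12m)$.
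By Lemma~\ref{lem_cone} both terms of
$$\xi=\tfrac n2\xi_0+\bigl(\tfrac n2\xi_0+\widetilde\eta\bigr)$$
belong to $\mathcal{C}$, and hence so does $\xi$.
Put $F=F_\xi$ and $f=f_\xi$.
By \eqref{eq_monotone} and Lemma~\ref{lem_pA},
$$\log\lambda(f)\le\ent\bigl(\tfrac n2\xi_0\bigr)\le\frac{2L}{n}\le\frac{24Lm}{g}.$$
This proves (1). \qed

\subsection{Proof of Theorem~\ref{thm_construction}(2)}

Since $\chi(S)=-12m$, Theorem~\ref{thm_cone}(1) and \eqref{eq_genus} give
$\chi(F)=-12mn+e_\phi(\eta)=2-2g$. \qed

\subsection{Proof of Theorem~\ref{thm_construction}(3)}

Choose $\alpha_0,\beta_0\in H^1(\Sigma_m;\Z)$ whose cup product is the orientation class, and put $\alpha=q^*\alpha_0$ and $\beta=q^*\beta_0$.
As $Q$ is null-homotopic on the section, we have $Q^*\alpha_0=\widetilde\alpha$ and $Q^*\beta_0=\widetilde\beta$. Thus
$$\deg Q|_F=\langle\xi\cup\widetilde\alpha\cup\widetilde\beta,[M_\phi]\rangle=n\deg q+\tau_\phi(\eta,\alpha,\beta)=\tau_\phi(\eta,\alpha,\beta).$$
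We compute the last term by Theorem~\ref{thm_Johnson} and \eqref{eq_phi}.
The classes $\alpha,\beta$ vanish on the homology of each lift of $R$, so the pairs $d_i,d_i'$ contribute nothing.
They also vanish on $c_0$.
Hence, for a symplectic system $x_j,y_j$ in $V$, the pair $c_0,c_m$ contributes
$$\pm\eta(c_0)\sum_j\bigl(\alpha(x_j)\beta(y_j)-\alpha(y_j)\beta(x_j)\bigr)=\pm\deg q|_V=\pm1 .$$
This completes the proof. \qed

\section{Subgroups of small index in symplectic groups}

In this section we prove Theorem~\ref{thm_sp}.
The idea is that a commutator of unipotent block matrices is a product of matrices, and that products taken from two subgroups of small index generate a subgroup of a very special form.

\subsection{Bilinear forms}

Let $A,B$ be finitely generated abelian groups, and let $\kappa:A\times B\to\Q/\Z$ be bilinear.
We regard $\kappa$ as a homomorphism $A\to\Hom(B,\Q/\Z)$ and write $r(\kappa)$ for the order of its image.
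This number is finite, and it is the index of both the left kernel and the right kernel of $\kappa$.
If $\kappa$ vanishes on $A'\times B'$ for subgroups $A',B'$ of finite index, then $\kappa(A')$ annihilates $B'$, and so
\begin{equation}\label{eq_rank}
r(\kappa)\le[A:A']\,[B:B'].
\end{equation}
The next lemma is a converse for a whole group of forms.
It is in the spirit of Flanders' work on spaces of matrices of bounded rank \cite{Flanders}.

\begin{lem}\label{lem_forms}
Let $\mathcal{K}$ be an additive group of bilinear forms $A\times B\to\Q/\Z$ such that $r(\kappa)\le r_0$ for all $\kappa\in\mathcal{K}$.
Then there are subgroups $A'\subset A$ and $B'\subset B$, each of index at most $r_0^2$, such that every $\kappa\in\mathcal{K}$ vanishes on $A'\times B'$.
\end{lem}

\begin{proof}
We may assume that $r_0=r(\kappa_0)$ for some $\kappa_0\in\mathcal{K}$, and we use induction on $r_0$.
The case $r_0=1$ is clear, so let $r_0>1$.
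Let $A_0,B_0$ be the left and right kernels of $\kappa_0$.
For $\kappa\in\mathcal{K}$, let $\kappa'$ be its restriction to $A_0\times B_0$, and put
$$I_1=\kappa(A),\qquad I_2=(\kappa+\kappa_0)(A).$$
The group $I_1\cap I_2$ contains $\kappa(A_0)$, so its order is at least $r(\kappa')$.
Next consider the restriction map $I_1+I_2\to\Hom(B_0,\Q/\Z)$.
Its kernel contains $\kappa_0(A)$ and its image contains $\kappa'(A_0)$.
So $|I_1+I_2|\ge r_0\,r(\kappa')$. It follows that
$$r_0^2\ge|I_1|\,|I_2|=|I_1+I_2|\,|I_1\cap I_2|\ge r_0\,r(\kappa')^2 .$$
Thus $r(\kappa')\le\sqrt{r_0}$ for every $\kappa\in\mathcal{K}$.
By induction all the forms $\kappa'$ vanish on a product of subgroups of index at most $r_0$ in $A_0$ and $B_0$.
These subgroups have index at most $r_0^2$ in $A$ and $B$.
\end{proof}

\subsection{Commutators}

Let $A,B$ be sublattices of $\Z^{2g}$ whose sum is isotropic.
Then $a\otimes b\mapsto E(a,b)$ extends to a homomorphism $E:A\otimes B\to\Sp(2g,\Z)$.
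Suppose further that $P,P'$ are isotropic sublattices orthogonal to $A+B$.
Define a bilinear map $(A\otimes P)\times(P'\otimes B)\to A\otimes B$ by
$$(a\otimes v)*(v'\otimes b)=\langle v',v\rangle\,a\otimes b .$$
We claim that
\begin{equation}\label{eq_comm}
[E(X),E(Y)]=E(X*Y)\qquad\text{for }X\in A\otimes P,\ Y\in P'\otimes B .
\end{equation}
Write $E(X)=1+\nu_X$ and $E(Y)=1+\nu_Y$.
Both $\nu_X$ and $\nu_Y$ have square zero and kill $A+B$, and their products in either order take values in $A+B$.
Hence the commutator equals $1+\nu_X\nu_Y-\nu_Y\nu_X$.
For $X=a\otimes v$ and $Y=v'\otimes b$ we have
$$(\nu_X\nu_Y-\nu_Y\nu_X)(x)=\langle v',v\rangle\bigl(\langle x,b\rangle a+\langle x,a\rangle b\bigr),$$
and \eqref{eq_comm} follows by bilinearity.

\begin{lem}\label{lem_blocks}
Suppose that $P,P'$ have rank $\ell\ge1$ and are in perfect duality under the symplectic form.
If $\Gamma\subset\Sp(2g,\Z)$ has index at most $N$, then there are subgroups $A'\subset A$ and $B'\subset B$ of index at most $N^{4/\ell}$ such that $E(a,b)\in\Gamma$ for all $a\in A'$ and $b\in B'$.
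\end{lem}

\begin{proof}
Let $\mathcal{X}\subset A\otimes P$, $\mathcal{Y}\subset P'\otimes B$ and $\mathcal{Z}\subset A\otimes B$ be the preimages of $\Gamma$ under $E$.
Each has index at most $N$, and $\mathcal{X}*\mathcal{Y}\subset\mathcal{Z}$ by \eqref{eq_comm}.
Let $\mathcal{K}$ be the group of homomorphisms $A\otimes B\to\Q/\Z$ vanishing on $\mathcal{Z}$, viewed as bilinear forms.

For $\kappa\in\mathcal{K}$ consider the form $(X,Y)\mapsto\kappa(X*Y)$.
Dual bases of $P$ and $P'$ identify it with the direct sum of $\ell$ copies of $\kappa$.
It vanishes on $\mathcal{X}\times\mathcal{Y}$, so \eqref{eq_rank} gives $r(\kappa)^\ell\le N^2$.
By Lemma~\ref{lem_forms} there are subgroups $A',B'$ of index at most $N^{4/\ell}$ such that $\kappa(a\otimes b)=0$ for all $\kappa\in\mathcal{K}$, $a\in A'$ and $b\in B'$.
Characters separate the elements of the finite group $(A\otimes B)/\mathcal{Z}$. Hence $a\otimes b\in\mathcal{Z}$.
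\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sp}]
Split $\Z^{2g}$ into three orthogonal unimodular blocks $L_k\oplus L_k'$, $k=1,2,3$, where $L_k$ and $L_k'$ are isotropic of rank at least $\lfloor g/3\rfloor\ge g/5$.
Apply Lemma~\ref{lem_blocks} to each pair $A,B$ of these six lattices lying in different blocks, taking $P,P'$ from the third block.
Each lattice $L$ occurs in four pairs.
Intersecting the four resulting subgroups gives a subgroup $L^\circ\subset L$ of index at most $N^{80/g}$.
Then $E(a,b)\in\Gamma$ whenever $a$ and $b$ belong to two of the subgroups $L^\circ$ in different blocks.

Put $s=\lfloor80(\log_2N)/g\rfloor$.
Every subgroup of $L/L^\circ$ is generated by $s$ elements.
By the theory of elementary divisors, $L_k$ has a basis in which all but at most $s$ vectors lie in $L_k^\circ$.
Let $U\subset L_k^\circ$ be the span of these vectors, and let $U'\subset L_k'$ be the span of the corresponding vectors of the dual basis.
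In the same way $U'$ has a basis in which all but at most $s$ vectors lie in $(L_k')^\circ$.
Use this basis of $U'$ and the dual basis of $U$, keeping the other basis vectors.
We obtain a symplectic basis of the $k$th block in which all but at most $2s$ pairs $e_i,f_i$ lie in $L_k^\circ\times(L_k')^\circ$.
Call the indices of the pairs lying there {\it good}.

There are $m\le6s$ indices which are not good, and we number them first.
The hypothesis on $N$ gives $2s<g/5$, so each block has a good index.
Let $i\ne j$ be good, and let $u\in\{e_i,f_i\}$ and $v\in\{e_j,f_j\}$.
If $i,j$ belong to different blocks, then $E(u,v)\in\Gamma$ by construction.
Otherwise choose a good index $h$ in another block.
By \eqref{eq_comm}, $E(u,v)^{\pm1}=[E(u,e_h),E(f_h,v)]\in\Gamma$.
\end{proof}

\subsection{The group generated by the elements $E(u,v)$}

Let $e_1,f_1,\dots,e_n,f_n$ be a symplectic basis of $\Z^{2n}$, where $n\ge2$.
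Let $\mathcal{E}$ be the group generated by the $E(u,v)$ with $u\in\{e_i,f_i\}$, $v\in\{e_j,f_j\}$ and $i\ne j$.
Let $\mathfrak{q}_0$ be the quadratic form modulo $2$ which vanishes on all the basis vectors.

\begin{lem}\label{lem_theta}
If $T\in\Sp(2n,\Z)$ preserves $\mathfrak{q}_0$, then $T^4\in\mathcal{E}$.
\end{lem}

\begin{proof}
By \cite[Appendix to \S II.5]{Mumford}, the stabilizer of $\mathfrak{q}_0$ is generated by the matrices
$$\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\qquad
\begin{pmatrix}X&0\\0&(X^{t})^{-1}\end{pmatrix},\qquad
\begin{pmatrix}I&Y\\0&I\end{pmatrix},$$
where $X\in\mathrm{GL}(n,\Z)$ and $Y$ is integral and symmetric with even diagonal.
Let $J_i$ send $e_i$ to $f_i$ and $f_i$ to $-e_i$, and fix the other basis vectors.
The $J_i$ generate a group $\mathcal{J}\cong(\Z/4)^n$ which normalizes $\mathcal{E}$.

The first matrix lies in $\mathcal{J}$.
The matrices of the second kind are generated by $J_1^2$ and the $E(e_i,f_j)$ with $i\neq j$.
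Those of the third kind are generated by the $E(e_i,e_j)$, where $i=j$ is allowed.
By \eqref{eq_comm}, $E(e_i,e_i)^{\pm1}=[E(e_i,e_j),E(f_j,e_i)]\in\mathcal{E}$ for $j\neq i$.
Hence $T\in\mathcal{E}\mathcal{J}$, and the exponent of $\mathcal{E}\mathcal{J}/\mathcal{E}$ divides $4$.
\end{proof}

\section{Application}

We now prove Theorems~\ref{thm_index} and \ref{thm_cover}.
Recall that $\Mod(\Sigma_g)\to\Sp(2g,\Z)$ and $\Sp(2n,\Z)\to\Sp(2n,\Z/2)$ are surjective \cite{FM}.

\subsection{Subgroups containing the Torelli group}

\begin{proof}[Proof of Theorem~\ref{thm_index}]
We first prove the upper bound.
Fix a small universal $\varepsilon>0$.
If $g\le1/\varepsilon$ or $\log N\ge\varepsilon g^2$, the bound follows from \eqref{eq_FLM}.
Otherwise Theorem~\ref{thm_sp} applies to the image $\Gamma$ of $H$ in $\Sp(2g,\Z)$.
It gives a symplectic basis $\mathcal{B}$ and an integer $m\le480(\log_2N)/g$.
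For $\varepsilon$ small enough, Theorem~\ref{thm_pinch} applies with target genus $m+1$.
By Section~\ref{sub_degree} we obtain a pseudo-Anosov element $f$ with
$$\log\lambda(f)\le C(m+1)/g$$
which fixes pointwise a unimodular sublattice $U\subset H_1(\Sigma_g;\Z)$ of rank $2m+2$.
Write $U$ as an orthogonal sum $W\oplus U_1$, where $U_1$ has rank $2$.

The automorphism $T$ induced by $f$ on $U^\perp\otimes\Z/2$ preserves some quadratic form, as observed by Atiyah~\cite{Atiyah}.
Indeed, for any quadratic form $\mathfrak{q}$, the function $\mathfrak{q}\circ T+\mathfrak{q}$ is linear and vanishes on $\ker(T+1)$.
So it equals $l\circ(T+1)$ for some linear function $l$, and $\mathfrak{q}+l$ is invariant.
Take the orthogonal sum of this invariant form and a form on $U_1\otimes\Z/2$ with the same Arf invariant.
The result is an $f$-invariant form of Arf invariant zero on $W^\perp\otimes\Z/2$.

Choose a symplectic basis of $H_1(\Sigma_g;\Z)$ whose first $m$ pairs span $W$, and such that this form vanishes on the remaining basis vectors.
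After conjugating $f$ in $\Mod(\Sigma_g)$, we may assume that this basis is $\mathcal{B}$.
Now $f_*$ is the identity on $W$ and preserves $\mathfrak{q}_0$ on $W^\perp$.
Lemma~\ref{lem_theta} and Theorem~\ref{thm_sp} give $f_*^4\in\Gamma$.
Since $H$ contains $\mathcal{I}_g$, we have $f^4\in H$. Therefore
$$\log\delta(H)\le\frac{4C(m+1)}{g}\le4C\,\frac{g+480\log_2N}{g^2}.$$
Together with \eqref{eq_FLM}, this is the upper bound.

For the sharpness, put $k=\min\{2g,\lfloor(\log_2N)/(2g)\rfloor\}$.
Choose an epimorphism $\rho:\pi_1(\Sigma_g)\to(\Z/2)^k$ and let $H=\Mod(\rho)$.
Then $H$ contains $\mathcal{I}_g$.
Its index is at most the number $2^{2gk}\le N$ of homomorphisms to $(\Z/2)^k$.
Lemma~\ref{lem_lower} gives
$$\log\delta(H)\ge\frac{c(k+1)}{g}\ge\frac c3\min\Bigl\{1,\frac{g+\log N}{g^2}\Bigr\}.$$
This completes the proof.
\end{proof}

\subsection{Stabilizers of covers}

The next lemma is a version of a pigeonhole argument of Dunfield--Thurston~\cite[Section~6]{DT}.

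\begin{lem}\label{lem_handle}
Let $G$ be a finite group and let $g\ge m=|G|^2$.
Every homomorphism $\rho:\pi_1(\Sigma_g)\to G$ factors through the homomorphism induced by a degree one map $\Sigma_g\to\Sigma_m$.
\end{lem}

\begin{proof}
Put $r=|G|$.
Given nonseparating curves in $r$ disjoint one-holed tori, join them to a base point by disjoint arcs.
Order and orient the resulting loops $b_1,\dots,b_r$ so that each product $b_{i+1}\cdots b_j$ is represented by a simple closed curve. These curves are nonseparating.
Two of the $r+1$ elements $\rho(b_1\cdots b_j)$, $0\le j\le r$, coincide.
Hence one of these curves lies in $\ker\rho$.

Suppose that $g>m$, and take $r$ disjoint subsurfaces of genus $r$, each with one boundary component.
By the above, the $i$th one contains a nonseparating curve $a_i$ in $\ker\rho$.
Choose a curve $b_i$ in the same subsurface meeting $a_i$ once.
Apply the argument again to $b_1,\dots,b_r$, using arcs disjoint from the $a_i$.
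We get a simple closed curve in $\ker\rho$ which meets some $a_j$ exactly once.
A neighborhood of these two curves is a one-holed torus on which $\rho$ is trivial.
Collapse it, and repeat until the genus is $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cover}]
Both lower bounds follow from Lemma~\ref{lem_lower}.

For the upper bound in (2), Lemma~\ref{lem_handle} gives a degree one map $p:\Sigma_g\to\Sigma_{|G|^2}$ with $\Mod(p)\subset\Mod(\rho)$. Now apply Theorem~\ref{thm_pinch}.

For the upper bound in (1), put $k=\max\{\rank G,1\}$, and let $C$ be as in Theorem~\ref{thm_pinch}.
Since $\Mod(\rho)$ contains $\mathcal{I}_g$, the case $g<Ck$ follows from \eqref{eq_FLM}.
Suppose that $g\ge Ck$.
The homomorphism $H_1(\Sigma_g;\Z)\to G$ lifts to $\Z^k$.
So $\rho$ is preserved by every mapping class which fixes certain $k$ integral cohomology classes, or equivalently their duals $v_1,\dots,v_k\in H_1(\Sigma_g;\Z)$.

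These vectors lie in a unimodular sublattice of rank $2k$.
Indeed, $v_1$ lies in a unimodular plane, and we may project the other vectors to its orthogonal complement and use induction.
The group $\Sp(2g,\Z)$ acts transitively on unimodular sublattices of a given rank.
Hence $\Mod(\rho)$ contains $\Mod(p)$ for some degree one map $p:\Sigma_g\to\Sigma_k$, and Theorem~\ref{thm_pinch} completes the proof.
\end{proof}

\end{document}
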